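\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\xx}{\langle x\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[unbounded time dependent potentials]
{A sharp well posedness criterion for the Schr\"odinger equation
with unbounded time dependent potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We find the optimal growth condition, an integral test of Osgood
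  type, for the existence of a unique unitary propagator for magnetic
  Schr\"odinger equations with unbounded time dependent potentials.
  In the absence of regularity the threshold is logarithmic: every real
  potential $W(t,x)=O(\log|x|)$ generates a unique unitary dynamics,
  while a smooth potential of size $(\log|x|)^{1+\varepsilon}$ can send
  a solution to infinity in finite time. For superquadratic potentials,
  log-Lipschitz dependence on time is sufficient and H\"older dependence
  is not. Well posedness is deduced from a smoothing estimate of
  Morrey-Campanato type.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The first thing one asks of a Schr\"odinger equation is that it generate
a unique unitary dynamics. When the potential does not depend on time
this is a question of essential selfadjointness, and the basic answer is
Sears' criterion: for locally bounded $V$, the operator $-\Delta+V$ is
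essentially selfadjoint on $C_0^\infty(\R^n)$ if
\begin{equation}\label{eq:sears}
  V(x)\ge-Q(|x|),\qquad \int_1^\infty\frac{dr}{\sqrt{Q(r)}}=\infty,
\end{equation}
with $Q$ positive and nondecreasing (see \cite{Sears,BS} and
also \cite{FL}). Thus the critical growth is quadratic, up to
logarithms, and regularity plays no role. Throughout the paper
$\xx=(1+|x|^2)^{1/2}$; we write $a\lesssim b$ if $a/b$ is bounded by a
constant, and $a\simeq b$ if $a\lesssim b\lesssim a$.

We are concerned with the time dependent problem
\begin{equation}\label{eq:schro}
  iu_t=-\nabla_A^2u+\mathcal V(t,x)u,\qquad u(s,x)=f(x),
\end{equation}
on $[-T,T]\times\R^n$, $n\ge1$, where $\nabla_A=\nabla-iA(t,x)$ and the
potentials are real. Here the known results fall into three groups.
Bounded perturbations of a well posed problem are handled by the Dyson
series, and suitable $L^p$ perturbations by Strichartz estimates
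\cite{Y87}. Potentials which are smooth in $x$ and at most quadratic,
with corresponding bounds on the derivatives, are covered by the
parametrices of Fujiwara \cite{Fuj} and Yajima \cite{Y91}. Finally, one
can differentiate the Hamiltonian in time. The theories of Kato
\cite{Kato} and Kisy\'nski \cite{Kis} apply when the derivative is
controlled by the Hamiltonian itself, and Yajima \cite{Y11} and
Aiba-Yajima \cite{AY} treat very general potentials under quadratic
bounds on the time derivatives. In the opposite direction, a change of
gauge turns $-\Delta-\xx^\sigma$, $\sigma>2$, into a time dependent
magnetic Hamiltonian for which uniqueness fails (see \cite{AY,Y16}).

The question is especially relevant for superquadratic potentials,
$\mathcal V\simeq\xx^m$ with $m>2$. For these the flow gains locally
$1/m$ derivatives, by the results of Yajima-Zhang \cite{YZ} and
Robbiano-Zuily \cite{RZ}, and D'Ancona-Fanelli \cite{DF} proved a
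Morrey-Campanato form of this estimate for time dependent $\mathcal V$
and $A$. In \cite{DF} well posedness is taken as a hypothesis, and the
optimal conditions for it are pointed out as an open problem. More
precisely, the results above do not answer the following questions:
\begin{itemize}
  \item How fast can a potential grow if nothing is known about its
  derivatives? In other words, what replaces \eqref{eq:sears}?
  \item How regular in time must a superquadratic potential be?
  \item Can well posedness fail under the assumptions on the
  coefficients made in \cite{DF}?
\end{itemize}
We shall answer all three by means of a single integral test, which
turns out to be both sufficient and necessary. The smoothing effect,
which is usually proved after the propagator has been constructed, will
be our means of constructing it.

\begin{definition}\label{def:wp}
  A \emph{weak solution} on an interval $I$ is a function
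  $u\in L^2(I;L^2(\R^n))$ which satisfies the equation in the sense of
  distributions. For $\varphi\in C_0^\infty(\R^n)$ the function
  $t\mapsto(u(t),\varphi)$ then has a continuous representative, and
  this gives a meaning to the condition $u(s)=f$. We call
  \eqref{eq:schro} \emph{well posed} if, for all $s\in[-T,T]$ and
  $f\in L^2$, there is exactly one weak solution on each interval
  $I\subset[-T,T]$ containing $s$, and this solution belongs to
  $C(I;L^2)$ and has constant norm.
\end{definition}

In this case the operators $\UU(t,s):f\mapsto u(t)$ form a strongly
continuous unitary propagator.

Growth will be measured by a nondecreasing function
$\omega:[0,\infty)\to[1,\infty)$ such that
\begin{equation}\label{eq:omega}
  \omega(r^2)\le C_0\,\omega(r),\qquad r\ge1.
\end{equation}
Examples are the constants $\ge1$ and the positive powers of
$\log(e+r)$. We write $\omega$ also for the function $\omega(|x|)$. The
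test in question is the \emph{Osgood condition}
\begin{equation}\label{eq:osgood}
  \int_1^\infty\frac{dr}{r\,\omega(r)}=\infty.
\end{equation}
Given $m\ge2$, we define the energy scale at the point $x$ as
\begin{equation}\label{eq:EE}
  \EE=\xx^m\quad\text{if }m>2,\qquad
  \EE=\xx^2\omega^2\quad\text{if }m=2.
\end{equation}
As in \cite{DF}, the magnetic field is the matrix
$B_{jk}=\partial_kA_j-\partial_jA_k$, and only its tangential part
$B_\tau=|x|^{-1}xB$ enters the assumptions.

We assume that $A$ is locally Lipschitz in $(t,x)$ and that
\begin{equation*}
  \mathcal V=V+U+W,
\end{equation*}
where $V,U,W$ are real, measurable and locally bounded. The first term
is the principal one and satisfies
\begin{equation}\label{eq:ass1}
  V\simeq\EE\quad\text{if }m>2,\qquad |V|\lesssim\EE\quad\text{if }m=2,
\end{equation}
\begin{equation}\label{eq:ass2}
  x\cdot\nabla V\le C\EE,\qquad |x|\,|B_\tau|\lesssim\EE^{1/2}.
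\end{equation}
Derivatives are taken in the sense of distributions. For $m>2$ these
conditions follow from those of \cite{DF}; for $m=2$ they allow $V=0$,
$A=0$. The remaining assumption says that $V$ and $A$ vary slowly in
time, $U$ varies slowly in space, and $W$ grows slowly:
\begin{equation}\label{eq:ass3}
  |\partial_tV|+|\nabla\cdot\partial_tA|\lesssim\EE\omega,\qquad
  |\partial_tA|+|\nabla U|\lesssim\EE^{1/2}\omega,\qquad
  |W|\lesssim\omega.
\end{equation}
No time regularity is required of $U$, and no regularity at all of $W$.
Our main results are the next two theorems.

\begin{theorem}\label{the:wp}
  Let $n\ge1$, $m\ge2$, and assume \eqref{eq:ass1}, \eqref{eq:ass2},
  \eqref{eq:ass3}. If $\omega$ satisfies \eqref{eq:osgood}, then problem
  \eqref{eq:schro} is well posed. When $U=0$ and $W$ is bounded,
  assumption \eqref{eq:ass2} can be omitted.
\end{theorem}

\begin{theorem}\label{the:ill}
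  Let $n\ge1$, $m\ge2$, and assume that \eqref{eq:osgood} fails. Set
  $V=0$ if $m=2$, and $V=\sum_{k=1}^n\langle x_k\rangle^m$ if $m>2$. Then
  there is a real $W\in C^\infty(\R^{1+n})$, which can be chosen to
  vanish on any given cylinder $\{|x|\le R\}$, such that
  \begin{equation}\label{eq:Wb}
    |W|\lesssim\omega,\qquad |\nabla W|\lesssim\EE^{1/2}\omega,\qquad
    |\partial_tW|+|\nabla^2W|\lesssim\EE\omega,
  \end{equation}
  and the equation $iu_t=-\Delta u+(V+W)u$ has a weak solution with
  \begin{equation}\label{eq:loss}
    \|u(t)\|_{L^2}=1\quad\text{for }t<0,\qquad
    u(t)=0\quad\text{for }t\ge0.
  \end{equation}
  Moreover, for $s<0$ the datum $u(s)$ has no solution in
  $C([s,0];L^2)$. Thus uniqueness fails, and no unitary propagator
  exists on an interval $[-T,T]$.
\end{theorem}

By \eqref{eq:Wb}, the same counterexample can be regarded as a part of
$V$, of $U$, of $W$ or, after a change of gauge, of $A$. Hence
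\eqref{eq:osgood} cannot be relaxed for any one of these four terms.
When $m>2$ the potential $V+W$ satisfies all the assumptions on the
coefficients in \cite{DF}, so the well posedness hypothesis made there
is not redundant. The first two questions above are answered as follows.

\begin{corollary}\label{cor:main}
  Let $n\ge1$ and $m>2$. Each of the following statements is equivalent
  to \eqref{eq:osgood}.
  \begin{enumerate}
    \item The equation $iu_t=-\Delta u+W(t,x)u$ is well posed for every
    real measurable $W$ with $|W|\lesssim\omega$.
    \item The equation $iu_t=-\Delta u+V(t,x)u$ is well posed for every
    $V\simeq\xx^m$ such that $x\cdot\nabla V\le C\xx^m$ and
    \begin{equation}\label{eq:modulus}
      |V(t,x)-V(s,x)|\lesssim|t-s|\,\omega\bigl(|t-s|^{-1}\bigr)\xx^m.
    \end{equation}
  \end{enumerate}
\end{corollary}

Thus the quadratic threshold in \eqref{eq:sears} collapses to a
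logarithmic one as soon as the potential may depend on time in an
arbitrary way. On the other hand, $-\Delta+q(t)\xx^4+b(t)\xx^3$ generates
a unique unitary dynamics for every positive log-Lipschitz $q$ and every
bounded measurable real $b$.

The meaning of \eqref{eq:osgood} is that a potential of size $\omega$
needs a time of order $1/\omega(R)$ to move a state from the scale $R$
to the scale $2R$. The difficulty is that a rough potential can transfer
an arbitrary amount of energy at once, so that the state might skip many
scales. It is the smoothing effect that prevents this: a wave of energy
$R'^m$ spends only a fraction $R/R'$ of its time in the region
$|x|\le R$, and therefore interacts weakly with that part of the
potential. To make this precise we use the following space-time form of
the identity of \cite{FV,DF}, which includes the contribution of
$\partial_tA$.

\textsc{Virial Identity.} \textit{Let $P=-i\partial_t-\nabla_A^2+V$, let
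$\phi(x)$ be smooth and real, and set
$G=2\nabla\phi\cdot\nabla_A+\Delta\phi$. Then for all
$z\in C_0^\infty(\R^{1+n})$}
\begin{equation}\label{eq:identity}
  \begin{split}
  \re\iint Pz\,\overline{Gz}
  ={}&2\iint\nabla_Az\,D^2\phi\,\overline{\nabla_Az}
  -\frac12\iint\Delta^2\phi\,|z|^2\\
  &-\iint\nabla\phi\cdot(\nabla V+\partial_tA)|z|^2
  -2\im\iint\overline z\,(\nabla\phi\,B)\cdot\nabla_Az.
  \end{split}
\end{equation}

\begin{remark}\label{rem:credit}
  Several of the devices we use are classical. The space-time operator
  $P$ is that of Howland \cite{How}. Morrey-Campanato estimates by
  multipliers go back to Perthame-Vega \cite{PV}, and slowly varying
  envelopes to Tao \cite{Tao}. Proving a conservation law by estimating
  a flux between scales is familiar from \cite{CET}. The role of
  log-Lipschitz coefficients, and their mollification at a variable
  scale, were discovered for hyperbolic equations in \cite{CDS,CL}. The
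  counterexamples are infinite sequences of resonant two-level (Rabi)
  transitions; passing from one mode to the next in this fashion recalls
  Meshkov's construction \cite{Mes}, where the potential is complex.
  Blow up for a classical quartic oscillator with a continuous
  coefficient was found in \cite{CU}.
\end{remark}

\begin{remark}\label{rem:scope}
  Our results concern the $L^2$ theory with locally bounded potentials.
  We do not treat the local singularities allowed in \cite{Y87,Y11,AY},
  nor the propagation of higher regularity. For $m>2$, $\omega=1$ and
  $U=W=0$, the existence of a propagator is essentially contained in
  \cite{Kato,Kis}.
\end{remark}

\section{Proof of the virial identity}\label{sec:virial}

By Lemma \ref{lem:gauge} it is enough to prove Theorem \ref{the:wp} in
the following situation, which we assume in Sections
\ref{sec:virial}--\ref{sec:wp}.

\textbf{Assumption (R).} \textit{The coefficients are defined for all
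$t\in\R$, we have $U=0$ and $V\simeq\EE$ (also for $m=2$), the bounds
\eqref{eq:ass2}, \eqref{eq:ass3} hold uniformly in $t$, and $A$,
$\nabla A$ are bounded on $\R\times K$ for each compact set $K$.}

From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to
$L^2(\R^{1+n})$, and a dot denotes a time derivative.

To prove \eqref{eq:identity}, suppose first that $A$ is smooth. The
operator $G$ is antisymmetric, and
\begin{equation*}
  [-i\partial_t+V,G]=-2\nabla\phi\cdot(\dot A+\nabla V).
\end{equation*}
This accounts for the third term on the right of \eqref{eq:identity},
in which $\nabla\phi\cdot\nabla V$ acts on $|z|^2$ as a distribution.
Next, write $\nabla_j=\partial_j-iA_j$ and sum over repeated indices.
Since $[\nabla_j,\nabla_k]=-iB_{kj}$, we have
\begin{equation*}
  \nabla_jGz=2\phi_{jk}\nabla_kz+G\nabla_jz+(\Delta\phi)_jz
  -2i\phi_kB_{kj}z.
\end{equation*}
We insert this in
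$\re\langle-\nabla_A^2z,Gz\rangle=\re\langle\nabla_jz,\nabla_jGz\rangle$.
The term $G\nabla_jz$ gives no contribution, by antisymmetry. The other
three give the first, second and fourth terms of \eqref{eq:identity},
because $2\re(\overline z\,\nabla_jz)=\partial_j|z|^2$. For Lipschitz $A$
the identity follows by mollifying $A$.

\begin{lemma}\label{lem:mor}
  Let $z\in H^1(\R;L^2)\cap L^2(\R;H^2)$ vanish for large $|x|$. Then,
  uniformly in $R\ge1$,
  \begin{equation}\label{eq:mor}
    \frac1R\iint_{|x|\le R}|\nabla_Az|^2\lesssim
    \iint\Bigl(|Pz|+\frac{\EE^{1/2}}{\xx}|z|\Bigr)
    \Bigl(|\nabla_Az|+\frac{|z|}{\xx}\Bigr)
    +\iint\frac{\EE}{\xx}|z|^2.
  \end{equation}
\end{lemma}

\begin{proof}
  By density we may take $z\in C_0^\infty$. Choose
  $\phi=(R^2+|x|^2)^{1/2}$. Then $\nabla\phi=x/\phi$, $\phi\ge\xx$, and
  \begin{equation*}
    D^2\phi\ge R^2\phi^{-3}I,\qquad |\Delta\phi|\lesssim\xx^{-1},\qquad
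    |\Delta^2\phi|\lesssim\xx^{-3}.
  \end{equation*}
  By \eqref{eq:ass2} we have $\nabla\phi\cdot\nabla V\le C\EE/\xx$ and
  $|\nabla\phi\,B|\lesssim\EE^{1/2}/\xx$. Moreover
  $|\dot A|\lesssim\EE^{1/2}\omega\lesssim\EE/\xx$, since \eqref{eq:omega}
  implies that $\omega$ grows at most like a power of the logarithm.
  Now \eqref{eq:mor} follows from \eqref{eq:identity}.
\end{proof}

\section{Choice of the regularization}\label{sec:reg}

Let $\Omega_0=\{|x|<1\}$ and $\Omega_l=\{2^{l-1}\le|x|<2^l\}$ for
$l\ge1$. We write $\|\cdot\|_l$ and $\langle\cdot,\cdot\rangle_l$ for the
norm and the product of $L^2(\R\times\Omega_l)$. We fix smooth cutoffs
$0\le\psi_l\le1$, equal to $1$ on $\Omega_l$ and supported in $\Omega_l$
and the adjacent annuli, with $|\nabla\psi_l|\lesssim2^{-l}$. We also fix
a real $\chi\in C_0^\infty(\{|x|<2\})$ equal to $1$ for $|x|\le1$. Set
\begin{equation*}
  \omega_l=\omega(2^l),\qquad
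  E_l=2^{ml}\ \text{ if }m>2,\qquad E_l=4^l\omega_l^2\ \text{ if }m=2.
\end{equation*}
Then $\omega\simeq\omega_l$ and $\EE\simeq E_l$ on $\Omega_l$, and by
\eqref{eq:omega}
\begin{equation}\label{eq:dyadic}
  \begin{gathered}
  \omega_{2l+1}\lesssim\omega_l\lesssim(1+l)^N\ \text{ for some }N,\qquad
  2^l\omega_l\lesssim E_l^{1/2},\\
  4E_l\le E_{l+1}\lesssim E_l,\qquad
  E_{2l}\lesssim E_l^2\lesssim\omega_l^2E_{2l}.
  \end{gathered}
\end{equation}

In this section $v$ is a fixed function such that
\begin{equation}\label{eq:v}
  v\in L^2(\R^{1+n}),\qquad (P+W)v=F\in L^2(\R^{1+n}).
\end{equation}
Its distribution among the annuli is recorded by the sequence
\begin{equation*}
  a_l=\sum_{k\ge0}2^{-|k-l|/10}\bigl(\|v\|_k+\|F\|_k\bigr),
\end{equation*}
which satisfies
\begin{equation}\label{eq:env}
  \sum_la_l^2<\infty,\qquad a_l\le2^{|k-l|/10}a_k,\qquad
  \|v\|_l\le a_l,\qquad\|Pv\|_l\lesssim\omega_la_l.
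\end{equation}

For a solution of the equation, energy is the same as frequency in time.
We therefore cut off high energies by averaging in $t$. With
$\lambda=E_j$, let
\begin{equation*}
  M_j=(1+\lambda^{-1}\partial_t)^{-1},\qquad
  M_jv(t)=\lambda\int_0^\infty e^{-\lambda s}v(t-s)\,ds.
\end{equation*}
Both $M_j$ and $1-M_j=\lambda^{-1}M_j\partial_t$ are contractions on
$L^2(\R_t)$, and they commute with functions of $x$.

\begin{lemma}\label{lem:eqw}
  The function $w=M_jv$ belongs to
  $H^1(\R;L^2)\cap L^2(\R;H^2_{\mathrm{loc}})$, and
  \begin{equation}\label{eq:w}
    Pw=M_jPv+\lambda^{-1}M_j\dot Hw,\qquad
    \dot H=2i\dot A\cdot\nabla_A+i\nabla\cdot\dot A+\dot V.
  \end{equation}
\end{lemma}

\begin{proof}
  We have $\dot w=\lambda(v-w)\in L^2$. In divergence form,
  \begin{equation*}
    Pw=-i\dot w-\Delta w+2i\nabla\cdot(Aw)+cw,\qquad
    c=|A|^2-i\nabla\cdot A+V,
  \end{equation*}
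  and $A,c,\dot A,\dot c$ are bounded on $\R\times K$ for compact $K$.
  The product rule in $t$ gives
  \begin{equation*}
    (1+\lambda^{-1}\partial_t)Pw=Pv+\lambda^{-1}
    \bigl(2i\nabla\cdot(\dot Aw)+\dot cw\bigr).
  \end{equation*}
  Applying $M_j$ we see that $\Delta w\in L^2(\R;H^{-1}_{\mathrm{loc}})$,
  whence $w\in L^2(\R;H^1_{\mathrm{loc}})$. The last bracket is then equal
  to $\dot Hw\in L^2(\R;L^2_{\mathrm{loc}})$. This proves \eqref{eq:w},
  and $\Delta w\in L^2(\R;L^2_{\mathrm{loc}})$.
\end{proof}

The next lemma says that $w$ has kinetic energy at most $\lambda$, and is
small in the classically forbidden region.

\begin{lemma}\label{lem:ell}
  There is $j_0$ such that, for $j\ge j_0$ and $0\le l\le2j+1$, the
  function $w=M_jv$ satisfies, with $\lambda=E_j$,
  \begin{equation}\label{eq:ell1}
    \|w\|_l\lesssim\min(1,\lambda/E_l)\,a_l,\qquad
    \|\nabla_Aw\|_l\lesssim\min(\lambda^{1/2},\lambda E_l^{-1/2})\,a_l,
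  \end{equation}
  \begin{equation}\label{eq:ell2}
    \lambda^{-1}\|\dot Hw\|_l\lesssim
    \omega_l\min\bigl(1,(E_l/\lambda)^{1/2}\bigr)a_l,\qquad
    \|Pw\|_l\lesssim\omega_la_l.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\psi=\psi_l$ and $X^2=\|\psi\nabla_Aw\|^2+E_l\|\psi w\|^2$. By
  \eqref{eq:ass3},
  \begin{equation}\label{eq:Hdot}
    \|\psi\dot Hw\|\lesssim\omega_lE_l^{1/2}X.
  \end{equation}
  We multiply \eqref{eq:w} by $\psi^2\overline w$, integrate, and take the
  real part. We have $V\gtrsim E_l$ on the support of $\psi$,
  $\|\psi\dot w\|+\|\psi M_jPv\|\lesssim\lambda a_l$ and
  $\|w\nabla\psi\|\lesssim a_l$. Hence
  \begin{equation*}
    X^2\lesssim a_lX+\lambda a_l\|\psi w\|+\lambda^{-1}\omega_lX^2.
  \end{equation*}
  Since $\omega_l\lesssim\omega_j$ and $\omega_j/E_j\to0$, the last term
  can be absorbed for $j\ge j_0$. Moreover
  $\|\psi w\|\lesssim\min(a_l,E_l^{-1/2}X)$, and $E_l\lesssim\lambda^2$ by
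  \eqref{eq:dyadic}. We obtain
  $X\lesssim\min(\lambda^{1/2},\lambda E_l^{-1/2})a_l$, which gives
  \eqref{eq:ell1}. Then \eqref{eq:ell2} follows from \eqref{eq:Hdot},
  \eqref{eq:w} and \eqref{eq:env}.
\end{proof}

We come to the smoothing estimate. Besides the decay factor, its
essential feature is that the right hand side involves $a_j$, and not the
full norm of $v$.

\begin{lemma}\label{lem:smoo}
  For $j\ge j_0$ and $0\le l\le j$ we have
  \begin{equation}\label{eq:smoo}
    \|(1-M_j)v\|_l\lesssim2^{(l-j)/2}a_j.
  \end{equation}
\end{lemma}

\begin{proof}
  Fix $k\ge j$ and write $\lambda=E_k$, $M=M_k$, $w=Mv$.

  \emph{Step 1.} We apply Lemma \ref{lem:mor} to $z=\chi(2^{-k}x)w$. The
  commutator of $P$ with the cutoff is supported in $\Omega_{k+1}$, so
  Lemma \ref{lem:ell} and \eqref{eq:dyadic} give
  \begin{equation*}
    \|Pz\|_p\lesssim2^{-p}E_p^{1/2}a_p,\qquad 0\le p\le k+1.
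  \end{equation*}
  Set $Y=\max_{p\le k+1}2^{-p/2}\|\nabla_Az\|_p$ and
  $b_p=2^{-p/2}E_p^{1/2}a_p$. Using \eqref{eq:mor} with
  $R=1,2,\dots,2^{k+1}$ we get
  \begin{equation*}
    Y^2\lesssim\sum_{p\le k+1}(b_pY+b_p^2)\lesssim b_kY+b_k^2,
  \end{equation*}
  because $b_p\lesssim2^{-2(k-p)/5}b_k$. Thus $Y\lesssim b_k$, and
  \begin{equation}\label{eq:mc}
    \|\nabla_Aw\|_p\lesssim2^{(p-k)/2}\lambda^{1/2}a_k,\qquad
    0\le p\le k+1,
  \end{equation}
  where the case $p=k+1$ is contained in \eqref{eq:ell1}.

  \emph{Step 2.} We use the equation to pass from $\nabla_A$ to
  $\partial_t$. Let $y=(1-M)w=\lambda^{-1}M\dot w$ and $h=M^*y$. Then
  \begin{equation}\label{eq:y}
    \lambda\|\psi_ly\|^2=\langle\dot w,\psi_l^2h\rangle
    =i\langle Pw-Vw,\psi_l^2h\rangle
    -i\langle\nabla_Aw,\nabla_A(\psi_l^2h)\rangle.
  \end{equation}
  The operator $Q=M^*(1-M)$ is a convolution in $t$ with a kernel
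  $\lambda q(\lambda t)$, where $q$ is bounded and decays exponentially.
  Hence, for $x$ in the support of $\psi_l$, the norm of $[A,Q]$ on
  $L^2(\R_t)$ is
  $\lesssim\lambda^{-1}E_l^{1/2}\omega_l\lesssim E_l^{1/2}$. Since
  $\nabla_Ah=Q\nabla_Aw-i[A,Q]w$, we deduce from \eqref{eq:y},
  \eqref{eq:ell2} and \eqref{eq:mc} that
  \begin{equation*}
    \lambda\|\psi_ly\|^2\lesssim E_la_l^2+\sum_{|p-l|\le1}\|\nabla_Aw\|_p^2
    \lesssim\lambda\,2^{l-k}a_k^2.
  \end{equation*}
  In the last step we used $E_l\le4^{l-k}\lambda$ and \eqref{eq:env}. Thus
  $\|(1-M_k)M_kv\|_l^2\lesssim2^{l-k}a_k^2$.

  \emph{Step 3.} Since $E_{k+1}\simeq E_k$ and $E_k\to\infty$, we have for
  all real $\tau$
  \begin{equation*}
    \frac{\tau^2}{E_j^2+\tau^2}\lesssim
    \sum_{k\ge j}\frac{E_k^2\tau^2}{(E_k^2+\tau^2)^2}.
  \end{equation*}
  By Plancherel's theorem in $t$ and by \eqref{eq:env},
  \begin{equation*}
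    \|(1-M_j)v\|_l^2\lesssim\sum_{k\ge j}\|(1-M_k)M_kv\|_l^2
    \lesssim\sum_{k\ge j}2^{l-k}a_k^2\lesssim2^{l-j}a_j^2.\qedhere
  \end{equation*}
\end{proof}

\section{Proof of Theorem \ref{the:wp}}\label{sec:wp}

Everything will follow from the symmetry of $P+W$ on its maximal domain.

\begin{proposition}\label{pro:sym}
  Assume (R) and \eqref{eq:osgood}. If $v$ and $F$ satisfy \eqref{eq:v},
  then $\im\langle F,v\rangle=0$.
\end{proposition}

\begin{proof}
  Let $j\ge j_0$, $\lambda=E_j$, $M=M_j$, $w=Mv$ and
  $\chi_j=\chi(4^{-j}x)$. By \eqref{eq:w},
  \begin{equation*}
    \begin{split}
    \im\langle MF,\chi_jw\rangle
    &=\im\langle Pw,\chi_jw\rangle
    -\lambda^{-1}\im\langle M\dot Hw,\chi_jw\rangle
    +\im\langle M(Wv),\chi_jw\rangle\\
    &=I+II+III.
    \end{split}
  \end{equation*}
  The left hand side tends to $\im\langle F,v\rangle$ as $j\to\infty$.
  Only the annuli $\Omega_l$ with $l\le2j+1$ contribute, and on these
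  $\omega_l\lesssim\omega_j$.

  The first term is the flux through $\Omega_{2j+1}$. By \eqref{eq:ell1}
  and \eqref{eq:dyadic},
  \begin{equation*}
    |I|=|\im\langle\nabla_Aw,w\nabla\chi_j\rangle|
    \lesssim4^{-j}\lambda^2E_{2j}^{-3/2}a_{2j+1}^2
    \lesssim4^{-j}\omega_j^2a_{2j+1}^2\longrightarrow0.
  \end{equation*}
  For the second, \eqref{eq:ell1}, \eqref{eq:ell2} and \eqref{eq:env} give
  \begin{equation*}
    |II|\lesssim\omega_j\sum_l2^{-|l-j|}a_l^2\lesssim\omega_ja_j^2.
  \end{equation*}
  In $III$, the annuli with $l>j$ contribute at most a constant times
  \begin{equation*}
    \omega_j\sum_{j<l\le2j+1}a_l\|w\|_l
    \lesssim\omega_j\sum_{l>j}4^{j-l}a_l^2\lesssim\omega_ja_j^2.
  \end{equation*}
  For $l\le j$ we have $\chi_j=1$ on $\Omega_l$, and we use the fact that
  $W$ is real. Since $1-M^*M=(1-M)^*(1-M)$, we get
  \begin{equation*}
    |\im\langle M(Wv),Mv\rangle_l|=|\im\langle Wv,(1-M^*M)v\rangle_l|
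    \lesssim\omega_la_l\|(1-M)v\|_l.
  \end{equation*}
  By Lemma \ref{lem:smoo} and \eqref{eq:env}, the sum over $l\le j$ is
  again $\lesssim\omega_ja_j^2$. We have proved that
  \begin{equation*}
    |\im\langle F,v\rangle|\lesssim\liminf_{j\to\infty}\omega_ja_j^2.
  \end{equation*}
  Now $\sum a_j^2<\infty$, whereas \eqref{eq:osgood} means that
  $\sum1/\omega_j=\infty$. Hence the lower limit is zero.
\end{proof}

If $W$ is bounded, we can replace $F$ by $F-Wv$ and suppose that $W=0$.
The term $III$ is then absent, and Lemma \ref{lem:smoo} is not needed. As
this lemma is the only place where \eqref{eq:ass2} enters, the last
assertion of the theorem will follow together with the others.

\emph{Uniqueness.} Let $u$ be a weak solution on an open interval $I$,
and let $\eta\in C_0^\infty(I)$ be real. Proposition \ref{pro:sym},
applied to $v=\eta u$ and $F=-i\eta'u$, gives
$\int(\eta^2)'\|u(t)\|_{L^2}^2\,dt=0$. By polarization the same is true
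with $\eta$ in place of $\eta^2$. Therefore
\begin{equation}\label{eq:const}
  \|u(t)\|_{L^2}\ \text{ is equal to a constant for almost every }t\in I.
\end{equation}
Suppose now that $u(s)=0$. The function equal to $u$ for $t>s$ and to $0$
for $t<s$ is again a weak solution, so it vanishes by \eqref{eq:const}.
The same argument applies to the left of $s$, and uniqueness follows by
linearity.

\emph{Existence.} Choose a sequence $\varphi_k\in C_0^\infty(\R^n)$ such
that each test function can be approximated in $H^2$ by functions
$\varphi_k$ with supports in a fixed compact set. Let $u_N(t)$ be the
solution, in the span of $\varphi_1,\dots,\varphi_N$, of
\begin{equation*}
  i\frac{d}{dt}(u_N,\varphi_k)
  =\bigl(u_N,(-\nabla_A^2+V+W)\varphi_k\bigr),\qquad k\le N,
\end{equation*}
with $u_N(s)$ equal to the orthogonal projection of $f$. The norm of
$u_N$ is constant, and for each $k$ the functions $(u_N,\varphi_k)$ are
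uniformly Lipschitz. A subsequence therefore converges weakly in $L^2$,
for every $t$, to a weakly continuous solution $u$ with $u(s)=f$ and
$\|u(t)\|_{L^2}\le\|f\|_{L^2}$.

By weak continuity at $t=s$, the constant in \eqref{eq:const} is equal to
$\|f\|_{L^2}$. For any other time $s'$, uniqueness shows that $u$ is also
the solution obtained in this way from the datum $u(s')$, so the constant
is equal to $\|u(s')\|_{L^2}$ as well. Thus $u$ is weakly continuous with
constant norm, hence strongly continuous. This completes the proof.

\section{Proof of Theorem \ref{the:ill}}\label{sec:ill}

It is sufficient to take $n=1$. In higher dimension we let $W$ depend on
$(t,x_1)$ only, and we multiply $u(t,x_1)$ by a normalized solution of the
unperturbed equation in the other variables.

We now have $\sum1/\omega_j<\infty$. Fix a large $J$ and set, for
$j\ge J$,
\begin{equation*}
  \tau_j=1/\omega_j,\qquad t_j=-\sum_{k\ge j}\tau_k,\qquad
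  I_j=[t_j,t_{j+1}].
\end{equation*}
On $I_j$ we use the angle $\theta(t)=\theta_0((t-t_j)/\tau_j)$, where
$\theta_0$ is a fixed smooth function equal to $0$ near $0$ and to
$\pi/2$ near $1$. Thus $|\theta'|\lesssim\omega_j$ and
$|\theta''|\lesssim\omega_j^2$. During the interval $I_j$ the potential
will convert the $j$-th mode into the next one.

Let $P=-i\partial_t-\partial_x^2+V$. We shall construct $W$ and an
approximate solution $\tilde u\in C([t_J,0);L^2)$ with the following
properties:
\begin{enumerate}
  \item[(a)] $W$ vanishes outside $[t_J,0)$ and near each $t_j$. On $I_j$
  it is smooth, bounded, and supported in $|x|\ge e^{cj}$ for some $c>0$,
  and it satisfies \eqref{eq:Wb};
  \item[(b)] $\|\tilde u(t_j)\|_{L^2}=1$, and $\tilde u(t)\to0$ weakly as
  $t\to0$;
  \item[(c)] $F=(P+W)\tilde u$ belongs to $L^1([t_J,0);L^2)$.
\end{enumerate}

This is enough to prove the theorem. Indeed, by (a) the potential $W$ is
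smooth on $\R^2$, and it is bounded on each half plane $t\le t'<0$. By
Theorem \ref{the:wp} with $\omega=1$, the problem is well posed for
$t<0$, with a propagator $\UU(t,s)$. The function
\begin{equation*}
  u(t)=\tilde u(t)+i\int_t^0\UU(t,s)F(s)\,ds
\end{equation*}
is a solution on $[t_J,0)$, which we continue to earlier times by $\UU$.
By (c) we have $\|u(t)-\tilde u(t)\|_{L^2}\to0$ as $t\to0$. Hence, by (b),
$u$ has norm $1$ and tends weakly to $0$. Its extension by zero is
therefore a weak solution, and satisfies \eqref{eq:loss}. Any solution
with datum $u(s)$, $s<0$, coincides with $u$ on $[s,0)$, and so it cannot
be strongly continuous at $t=0$.

In both constructions we use the fact that, by \eqref{eq:omega},
$\omega_j\lesssim\omega(|x|)$ for $|x|\ge e^{cj}$.

{\bf Case $m>2$.} Here $V=\xx^m$ and the modes are eigenfunctions of
$H_0=-\partial_x^2+V$. Let $\alpha=1/2-1/m$. By Lemma \ref{lem:seq} there
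are eigenvalues $3^j\le\lambda_j\le4^j$, with real normalized
eigenfunctions $\varphi_j$, such that
\begin{equation}\label{eq:nonres}
  3\lambda_j\le\lambda_{j+1}\le4\lambda_j,\qquad
  \operatorname{dist}\bigl(2\lambda_{j+1}-\lambda_j,\sigma(H_0)\bigr)
  \gtrsim\lambda_j^\alpha,
\end{equation}
and $\lambda_j$ is at distance $\gtrsim\lambda_j^\alpha$ from the rest of
the spectrum. The same lemma provides real functions $q_j\in C_0^\infty$,
supported in $|x|\simeq\lambda_j^{1/m}$, with
\begin{equation}\label{eq:q}
  \int q_j\varphi_j\varphi_{j+1}\,dx=1,\qquad
  |\partial_x^kq_j|\lesssim\lambda_j^{k/2},\quad k=0,1,2.
\end{equation}
On $I_j$ we set $\nu=\lambda_{j+1}-\lambda_j$ and
\begin{equation*}
  W=2\theta'q_j(x)\sin\nu t,\qquad
  u_0=\cos\theta\,e^{-i\lambda_jt}\varphi_j
  +\sin\theta\,e^{-i\lambda_{j+1}t}\varphi_{j+1}.
\end{equation*}
Since $\EE\simeq\lambda_j$ on the support of $q_j$, property (a) is clear.
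A direct computation gives
\begin{equation*}
  \begin{split}
  (P+W)u_0={}&i\theta'\cos\theta\,
  \bigl[e^{-i\lambda_{j+1}t}(q_j\varphi_j-\varphi_{j+1})
  -e^{-i(\lambda_j-\nu)t}q_j\varphi_j\bigr]\\
  &+i\theta'\sin\theta\,
  \bigl[e^{-i(\lambda_{j+1}+\nu)t}q_j\varphi_{j+1}
  -e^{-i\lambda_jt}(q_j\varphi_{j+1}-\varphi_j)\bigr].
  \end{split}
\end{equation*}
We write this as $\sum_{p=1}^4g_p(t)e^{-i\xi_pt}h_p(x)$, where
$|g_p|\lesssim\omega_j$, $|g_p'|\lesssim\omega_j^2$ and
$\|h_p\|_{L^2}\lesssim1$. None of the four terms is resonant. In fact, by
\eqref{eq:q},
\begin{equation*}
  q_j\varphi_j-\varphi_{j+1}\perp\varphi_{j+1},\qquad
  q_j\varphi_{j+1}-\varphi_j\perp\varphi_j,
\end{equation*}
while $\lambda_j-\nu\le-\lambda_j$, and $\lambda_{j+1}+\nu$ is controlled
by \eqref{eq:nonres}. Hence we can solve $(H_0-\xi_p)k_p=h_p$ with
$\|k_p\|_{L^2}\lesssim\lambda_j^{-\alpha}$. Define
\begin{equation*}
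  u_1=-\sum_pg_p(t)e^{-i\xi_pt}k_p,\qquad\tilde u=u_0+u_1.
\end{equation*}
The correction $u_1$ vanishes near the endpoints of $I_j$, and
$\|u_1\|_{L^2}\lesssim\omega_j\lambda_j^{-\alpha}\to0$. As the $\varphi_j$
are orthonormal, (b) follows. Finally,
\begin{equation*}
  F=i\sum_pg_p'e^{-i\xi_pt}k_p+Wu_1,\qquad
  \int_{I_j}\|F\|_{L^2}\,dt\lesssim\omega_j\lambda_j^{-\alpha},
\end{equation*}
and the right hand side is summable in $j$. This proves (c).

{\bf Case $m=2$.} Now $V=0$, and the modes are diverging free waves. On
$I_j$ the potential acts as a Fresnel lens, which restores the curvature
that the wave has lost in spreading. Let
\begin{equation*}
  c_j(t)=(t-t_j+2\tau_{j-1})^{-1},\qquad S_j(t,x)=c_j(t)x^2/4.
\end{equation*}
Then $\partial_tS_j+(\partial_xS_j)^2=0$, so that for any amplitude $d$
\begin{equation}\label{eq:wkb}
  P(de^{iS_j})=-e^{iS_j}\bigl(i(\partial_t+c_j\Lambda)d+d_{xx}\bigr),
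  \qquad\Lambda=x\partial_x+\tfrac12.
\end{equation}
On $I_j$ we have $1/c_{j+1}=t-t_j+\tau_j$, and
$\tau_j\le\tau_{j-1}\lesssim\tau_j$. Therefore
\begin{equation*}
  c_j\simeq c_{j+1}\simeq\omega_j,\qquad
  \delta:=c_{j+1}-c_j\simeq\omega_j,\qquad|\delta'|\lesssim\omega_j^2.
\end{equation*}
Define a width $L(t)$ by $L(t_J)=2^J$ and
\begin{equation*}
  L'/L=c_j\cos^2\theta+c_{j+1}\sin^2\theta\quad\text{on }I_j.
\end{equation*}
Then $L\simeq L(t_j)$ on $I_j$, and $r_j:=L(t_j)^{1/2}\ge e^{cj}$ for
some $c>0$. We use the profile
\begin{equation*}
  \rho(t,x)=(\pi L)^{-1/2}\langle x/L\rangle^{-1},
\end{equation*}
which has norm $1$ in $L^2(\R_x)$ and satisfies
\begin{equation*}
  \partial_t\rho=-\frac{L'}{L}\Lambda\rho,\qquad
  \Lambda\rho=\kappa\rho,\qquad\kappa=\frac12-\frac{x^2}{L^2+x^2}.
\end{equation*}
The point of the slow decay of $\rho$ is that $\kappa$ is bounded. The
two amplitudes $\rho_-=\rho\cos\theta$ and $\rho_+=\rho\sin\theta$ solve
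exactly the system
\begin{equation}\label{eq:system}
  (\partial_t+c_j\Lambda)\rho_-=-\gamma\rho_+,\qquad
  (\partial_t+c_{j+1}\Lambda)\rho_+=\gamma\rho_-,
\end{equation}
where $\gamma=\theta'+\delta\kappa\sin\theta\cos\theta$. This function
vanishes near the endpoints of $I_j$, and
\begin{equation*}
  |\gamma|+|x\gamma_x|+|x^2\gamma_{xx}|\lesssim\omega_j,\qquad
  |\gamma_t|\lesssim\omega_j^2.
\end{equation*}
On $I_j$ we set $\sigma=S_{j+1}-S_j=\delta x^2/4$,
$\beta=1-\chi(x/r_j)$, and
\begin{equation*}
  W=-2\beta\gamma\sin\sigma,\qquad
  u_0=\rho_-e^{iS_j}+\rho_+e^{iS_{j+1}}.
\end{equation*}
We have $|W|\lesssim\omega_j$, $|W_x|\lesssim\omega_j^2|x|$ and
$|W_t|+|W_{xx}|\lesssim\omega_j^3x^2$, so (a) holds. The functions $u_0$
fit together smoothly at the times $t_j$.

Let $\Sigma_-=S_j-\sigma$ and $\Sigma_+=S_{j+1}+\sigma$. By
\eqref{eq:wkb} and \eqref{eq:system},
\begin{equation}\label{eq:res}
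  \begin{split}
  (P+W)u_0={}&i(1-\beta)\gamma
  \bigl(\rho_+e^{iS_j}-\rho_-e^{iS_{j+1}}\bigr)
  -\partial_x^2\rho_-\,e^{iS_j}-\partial_x^2\rho_+\,e^{iS_{j+1}}\\
  &+i\beta\gamma\bigl(\rho_+e^{i\Sigma_+}-\rho_-e^{i\Sigma_-}\bigr).
  \end{split}
\end{equation}
The first line has norm
$\lesssim\omega_j(r_j/L)^{1/2}+L^{-2}\lesssim\omega_jr_j^{-1/2}$ in $L^2$.
The second line is not resonant, because
$\partial_t\Sigma_\pm+(\partial_x\Sigma_\pm)^2=2\sigma_x^2\simeq
\omega_j^2x^2$. We remove it by setting
\begin{equation*}
  u_1=d_+e^{i\Sigma_+}+d_-e^{i\Sigma_-},\qquad
  d_\pm=\mp\frac{i\beta\gamma\rho_\pm}{2\sigma_x^2},\qquad
  \tilde u=u_0+u_1.
\end{equation*}
Since $|x|\ge r_j$ on the support of $\beta$, the amplitudes $d=d_\pm$
satisfy
\begin{equation*}
  |d|+|xd_x|+|x^2d_{xx}|\lesssim\omega_j^{-1}r_j^{-2}\rho,\qquad
  |d_t|\lesssim r_j^{-2}\rho.
\end{equation*}
With $\Sigma=\Sigma_\pm$ we have $|\Sigma_x|\lesssim\omega_j|x|$,
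$|\Sigma_{xx}|\lesssim\omega_j$, and
\begin{equation*}
  P(de^{i\Sigma})=e^{i\Sigma}\bigl(2\sigma_x^2d
  -i(d_t+2\Sigma_xd_x+\Sigma_{xx}d)-d_{xx}\bigr).
\end{equation*}
The terms $2\sigma_x^2d_\pm$ cancel the second line of \eqref{eq:res}.
All the others, as well as $Wu_1$, are $O(r_j^{-2}\rho)$. Hence
\begin{equation*}
  \int_{I_j}\|F\|_{L^2}\,dt\lesssim r_j^{-1/2},
\end{equation*}
which proves (c). Property (b) follows from
$\tilde u(t_j)=\rho e^{iS_j}$ and $|\tilde u|\lesssim\rho\le L^{-1/2}$.
The proof of Theorem \ref{the:ill} is complete.

\begin{proof}[Proof of Corollary \ref{cor:main}]
  The equivalence of (1) and \eqref{eq:osgood} is the case $m=2$ of the
  two theorems. For (2), note that \eqref{eq:omega} implies
  $\omega(r^m)\simeq\omega(r)$ and
  \begin{equation}\label{eq:almost}
    \omega(r)/r\lesssim\omega(r')/r'\qquad\text{for }r\ge r'\ge1.
  \end{equation}

  Assume \eqref{eq:osgood}, and extend $V$ to all times by freezing it at
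  $t=\pm T$. Let $V_l$ be the mollification of $V$ in $t$ at scale
  $2^{-ml}$, by a nonnegative kernel. Set $V^\sharp=\sum_l\beta_lV_l$,
  where $\beta_l(x)$ is a smooth dyadic partition of unity. Then
  $V^\sharp$ satisfies \eqref{eq:ass1} and \eqref{eq:ass2}. By
  \eqref{eq:modulus} and \eqref{eq:almost} we also have
  $|\partial_tV^\sharp|\lesssim\xx^m\omega$ and
  $|V-V^\sharp|\lesssim\omega$. Thus Theorem \ref{the:wp} applies.

  If \eqref{eq:osgood} fails, consider the potential $V+W$ of Theorem
  \ref{the:ill}. If $W$ vanishes on a large enough cylinder, then
  $V+W\simeq\xx^m$ and $|\nabla(V+W)|\lesssim\xx^{m-1}$. Moreover
  \begin{equation*}
    |W(t,x)-W(s,x)|\lesssim\omega(\xx^m)\min(1,\xx^m|t-s|).
  \end{equation*}
  This implies \eqref{eq:modulus}, by monotonicity of $\omega$ when
  $\xx^m|t-s|\le1$, and by \eqref{eq:almost} otherwise.
\end{proof}

\appendix
\section{Some auxiliary lemmas}\label{sec:appendix}

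\begin{lemma}\label{lem:gauge}
  It is sufficient to prove Theorem \ref{the:wp} under Assumption (R).
  If $U=0$, the reduction leaves $W$ unchanged, and \eqref{eq:ass2} is
  not needed in order to obtain the other conditions in (R).
\end{lemma}

\begin{proof}
  Let $\beta_l(x)$ be a smooth dyadic partition of unity, and let $U_l$
  be the mollification of $U$ in $x$ at scale $E_l^{-1/2}$. For
  $\xx\simeq2^l$ we have $|U-U_l|\lesssim\omega$,
  $|\nabla U_l|\lesssim\EE^{1/2}\omega$ and
  $|\nabla^2U_l|\lesssim\EE\omega$. The function
  $U^\sharp=\sum_l\beta_lU_l$ obeys the same three bounds everywhere, as
  one sees by writing it as $U_k+\sum_l\beta_l(U_l-U_k)$ near $\Omega_k$.

  Next, set $\EE^\sharp=0$ if $m>2$. If $m=2$, set
  $\EE^\sharp=K\sum_l\beta_lE_l$, with $K$ so large that
  $V+\EE^\sharp\simeq\EE$. In this case
  $|\nabla\EE^\sharp|\lesssim\EE/\xx=\EE^{1/2}\omega$ and
  $|\nabla^2\EE^\sharp|\lesssim\EE$.

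  The change of gauge
  \begin{equation*}
    u=e^{i\Phi}u',\qquad
    \Phi(t,x)=\int_0^t\bigl(\EE^\sharp(x)-U^\sharp(s,x)\bigr)\,ds,
  \end{equation*}
  is Lipschitz in $t$ and smooth in $x$, so it preserves weak solutions
  and well posedness. It replaces $A,V,U,W$ by
  \begin{equation*}
    A-\nabla\Phi,\qquad V+\EE^\sharp,\qquad0,\qquad W+U-U^\sharp,
  \end{equation*}
  and it does not affect $B$. By the bounds above, the assumptions are
  preserved. Finally, we extend the new $A$ and $V$ to all times by
  freezing them at $t=\pm T$, and the new $W$ by zero.
\end{proof}

\begin{lemma}\label{lem:seq}
  Let $m>2$, $\alpha=1/2-1/m$, $V=\xx^m$, and $H_0=-\partial_x^2+V$ on
  $\R$. For $J$ large there are eigenvalues $\lambda_j\in[3^j,4^j]$,
  $j\ge J$, which satisfy \eqref{eq:nonres} and are at distance
  $\gtrsim\lambda_j^\alpha$ from the rest of the spectrum. There are also
  real functions $q_j\in C_0^\infty$, supported in
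  $|x|\simeq\lambda_j^{1/m}$, which satisfy \eqref{eq:q}.
\end{lemma}

\begin{proof}
  The eigenvalues $\mu_0<\mu_1<\dots$ of $H_0$ are simple and obey the
  Bohr-Sommerfeld rule \cite[Chapter VII]{Tit}
  \begin{equation*}
    \int(\mu_k-V)_+^{1/2}\,dx=\pi\bigl(k+\tfrac12\bigr)+o(1).
  \end{equation*}
  The derivative of $\int(\mu-V)_+^{1/2}dx$ with respect to $\mu$ is
  asymptotic to a positive multiple of $\mu^{-\alpha}$. Hence
  \begin{equation*}
    \mu_{k+1}-\mu_k\sim c_m\mu_k^\alpha,\qquad c_m>0.
  \end{equation*}
  Take any eigenvalue $\lambda_J\in[3^J,4^J]$. Given $\lambda_j$, let
  $\mu_k,\mu_{k+1}$ be the first two eigenvalues above $3\lambda_j$. The
  points $2\mu_k-\lambda_j$ and $2\mu_{k+1}-\lambda_j$ are asymptotic to
  $5\lambda_j$. The ratio of their distance to the spacing of the nearby
  eigenvalues tends to $2(3/5)^\alpha$, which lies strictly between $1$
  and $2$. So one of the two points is at distance
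  $\gtrsim\lambda_j^\alpha$ from the spectrum, and we take the
  corresponding eigenvalue as $\lambda_{j+1}$.

  Now let $\varphi$ be a real normalized eigenfunction with a large
  eigenvalue $\mu=R^m$. We claim that
  \begin{equation}\label{eq:amp}
    \varphi'^2+\mu\varphi^2\simeq\mu/R\qquad\text{for }|x|\le R/2.
  \end{equation}
  The function $e=\varphi'^2+(\mu-V)\varphi^2$ satisfies
  $e'=-V'\varphi^2$. For $|x|\le R/2$ we have $V\le\mu/2$ and
  $|e'|\le2\mu^{-1}|V'|e$, so that
  $\varphi'^2+\mu\varphi^2\simeq e\simeq e(0)$ there. Since $\varphi^2$ is
  even, $e(0)=\frac12\int|V'|\varphi^2$. The classical virial theorem
  $2\int\varphi'^2=\int xV'\varphi^2\le m\int V\varphi^2$ gives
  $\int V\varphi^2\simeq\mu$. Multiplying the equation by $V\varphi$ we
  also get $\int V^2\varphi^2\lesssim\mu^2$. By H\"older's inequality,
  $\int V^{1-1/m}\varphi^2\simeq\mu^{1-1/m}$. As
  $1+|V'|\simeq V^{1-1/m}$, we conclude that $e(0)\simeq\mu/R$, which
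  proves \eqref{eq:amp}.

  Let $R=\lambda_j^{1/m}$ and $K=[3R/10,4R/10]$, and let $\varphi$ be
  $\varphi_j$ or $\varphi_{j+1}$. For small $\varepsilon$, consider the
  set of $x\in K$ with $|\varphi|<\varepsilon R^{-1/2}$. On this set
  $|\varphi'|\gtrsim(\lambda_j/R)^{1/2}$ by \eqref{eq:amp}. Hence each of
  its components has length $\lesssim\varepsilon\lambda_j^{-1/2}$ and,
  with at most two exceptions, contains a zero of $\varphi$. By Sturm's
  theorem there are $O(R\lambda_j^{1/2})$ zeros in $K$, so the set has
  measure $\lesssim\varepsilon R$. Fixing $\varepsilon$ small we obtain
  $\int_K\varphi_j^2\varphi_{j+1}^2\gtrsim1/R$. Finally, take a nonnegative
  $\zeta\in C_0^\infty(1/4,1/2)$ equal to $1$ on $[3/10,4/10]$, and set
  \begin{equation*}
    q_j=\zeta(x/R)\,\varphi_j\varphi_{j+1}
    \Bigl(\int\zeta(y/R)\,\varphi_j^2\varphi_{j+1}^2\,dy\Bigr)^{-1}.
  \end{equation*}
  Then \eqref{eq:q} follows from \eqref{eq:amp} and the eigenvalue
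  equation.
\end{proof}

\end{document}
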